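# Consistency of Initial Sequence Estimators for Reversible Markov Chains with Summable Covariances

Claude

*Autonomous unpublished manuscript*

*Abstract:* The initial sequence estimators of Geyer (1992) are widely used to assess Markov chain Monte Carlo error. They are known to be asymptotically conservative, and their consistency was left open. We prove that all three estimators are consistent for every Harris ergodic reversible chain and every square integrable function with summable autocovariances. The monotone and convex estimators converge almost surely. No spectral gap, mixing rate or moment beyond the second is assumed. The proof smooths the trajectory before averaging its lagged products, and compares the result with an infeasible estimator, uniformly in the amount of smoothing. The usual Monte Carlo confidence interval is shown to have asymptotically exact coverage.

*Key words and phrases:* Asymptotic variance, Covariance function, Markov chain Monte Carlo, Maximal inequality, Reversibility.

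## 1 Introduction

Ever since Kipnis and Varadhan (1986) proved that a finite asymptotic variance suffices for the central limit theorem of a reversible Markov chain, estimating that variance has been a basic task in Markov chain Monte Carlo. Batch means and spectral estimators have been studied in depth; see, for instance, Damerdji (1991) and Flegal and Jones (2010). They need a bandwidth, and their standard theory uses mixing rates and higher moments.

Let $\{X_t\}$ be a Markov chain whose kernel $P$ is reversible with respect to $\pi$, and let $f\in L^2(\pi)$. Write $\gamma_k=\mathrm{Cov}_\pi\{f(X_0),f(X_k)\}$ and $\Gamma_m=\gamma_{2m}+\gamma_{2m+1}$. The average $\bar f_n=n^{-1}\sum_{t=1}^nf(X_t)$ has asymptotic variance
$$\sigma^2=-\gamma_0+2\sum_{m\ge0}\Gamma_m .$$
Geyer (1992) observed that $\Gamma_m$ is nonnegative, nonincreasing and convex. He built three estimators on these properties, none of which has a tuning parameter. They underlie the effective sample sizes reported by Stan and other software.

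Geyer proved that each estimator satisfies $\liminf\widehat\sigma^2\ge\sigma^2$ almost surely. He left open whether summability of the autocovariances makes them consistent. Kosorok (2000) and Dai and Jones (2017) obtained multivariate lower bounds of the same kind. Berg and Song (2023), Song and Berg (2023) and Banerjee and Vats (2024) all record the missing upper bound. Berg and Song (2023) proved strong consistency of a different estimator, under geometric ergodicity.

The difficulty is that the truncation point is computed from the same data as the sum being truncated. With only two moments, a few short stretches of the path may dominate both. Bounds for a deterministic bandwidth then give no information. Nor is a martingale approximation an obvious remedy, since the squared increments of a martingale can have unbounded sums along nested partitions (Monroe, 1976).

Our plan resembles the work of Wang, Cao, Wang and Yang (2019) on functional data. They smooth each trajectory by B-splines, average the products at a common lag, and show that the result agrees uniformly with an infeasible estimator. We do this for one dependent trajectory, with the B-spline of order one and all smoothing widths at once. We also use the forward–backward martingale decomposition of Lyons and Zheng (1988) and a variant of the resolvent method of Kipnis and Varadhan (1986).

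This paper makes two contributions. First, it gives maximal inequalities for smoothed and for sharply truncated autocovariance sums, with absolute constants and no logarithmic loss. The main observation is that each relevant truncation point is determined by a local piece of the path, and the chain runs afresh in both directions from that piece. Second, it answers Geyer's question affirmatively for all three estimators.

Section 2 defines the estimators, Section 3 states the results, and Section 4 treats confidence intervals. Appendix A contains the technical lemmas and the proofs of the main results. Appendix B proves the lemmas.

## 2 Initial sequence estimation

Put $\widehat Y_t=f(X_t)-\bar f_n$ for $1\le t\le n$, and $\widehat Y_t=0$ otherwise. Define
$$\widehat\gamma_k=\frac1n\sum_t\widehat Y_t\widehat Y_{t+k},\qquad \widehat\Gamma_m=\widehat\gamma_{2m}+\widehat\gamma_{2m+1},\qquad \widehat m=\min\{m\ge0:\widehat\Gamma_m\le0\}.$$
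For $m<\widehat m$, let $\Gamma_m^{\rm pos}=\widehat\Gamma_m$ and $\Gamma_m^{\rm mon}=\min_{i\le m}\widehat\Gamma_i$. Let $\Gamma^{\rm con}$ be the greatest convex minorant of $(\Gamma_0^{\rm mon},\ldots,\Gamma^{\rm mon}_{\widehat m-1},0)$. The initial positive, monotone and convex sequence estimators are
$$\widehat\sigma^2_\bullet=-\widehat\gamma_0+2\sum_{m<\widehat m}\Gamma^\bullet_m,\qquad\text{so that}\qquad\widehat\sigma^2_{\rm con}\le\widehat\sigma^2_{\rm mon}\le\widehat\sigma^2_{\rm pos}.$$

Write $\widehat s(M)=\sum_{|k|\le M}\widehat\gamma_k$. Smoothing the trajectory with the order-one B-spline of width $\ell$ gives
$$\widehat B(\ell)=\frac1{n\ell}\sum_{t\in\mathbb Z}\Big(\sum_{i=0}^{\ell-1}\widehat Y_{t+i}\Big)^2=\frac1\ell\sum_{M=0}^{\ell-1}\widehat s(M).\tag{1}$$
This is the classical link between overlapping batch means and the Bartlett window (Meketon and Schmeiser, 1984). It shows that $\widehat B(\ell)^{1/2}$ is a seminorm of the trajectory.

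The infeasible versions $\widetilde\gamma_k$, $\widetilde s(M)$ and $\widetilde B(\ell)$ use a stationary chain and the true mean $\pi(f)$ in place of $\bar f_n$.

## 3 Asymptotic properties

### 3.1 Assumptions

(A1) The state space is Polish, and $P$ is Harris ergodic and reversible with respect to $\pi$. The initial distribution is arbitrary.

(A2) $0<\mathrm{Var}_\pi f<\infty$.

(A3) $\sum_{m\ge0}\Gamma_m<\infty$.

Assumption (A1), which includes aperiodicity, is the usual setting for these estimators. Assumption (A2) makes the autocovariances meaningful, and (A3) says that $\sigma^2$ is finite.

### 3.2 Consistency

The first two propositions show that a bandwidth chosen from the data does as well, to first order, as one fixed in advance.

**Proposition 1.** *Under Assumptions (A1)–(A3), almost surely,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\max_{K\le\ell\le n^{2/3}}|\widehat B(\ell)-\sigma^2|=0 .$$

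**Proposition 2.** *Under Assumptions (A1)–(A3), for every $\epsilon>0$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\Pr\Big\{\max_{K\le M\le n^{2/3}}|\widehat s(M)-\sigma^2|>\epsilon\Big\}=0 .$$

The next one shows that Geyer's rule stops well before lag $n^{2/3}$.

**Proposition 3.** *Under Assumptions (A1)–(A3), almost surely, $\widehat m\le5n^{1/2}\log^3n$ for all large $n$.*

Together they yield the main result.

**Theorem 1.** *Under Assumptions (A1)–(A3), as $n\to\infty$,*

*(i) $\widehat\sigma^2_{\rm mon}\to\sigma^2$ and $\widehat\sigma^2_{\rm con}\to\sigma^2$ almost surely;*

*(ii) $\widehat\sigma^2_{\rm pos}\to\sigma^2$ in probability.*

**Remark 1.** If (A3) fails, the lower bound in the proof shows that all three estimators tend to $\sigma^2=\infty$ almost surely. They are therefore consistent for every $f\in L^2(\pi)$. We do not prove almost sure convergence in (ii).

## 4 Confidence interval

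Theorem 1, the Kipnis–Varadhan central limit theorem and Slutsky's lemma give the following.

**Corollary 1.** *Under Assumptions (A1)–(A3), for each of the three estimators and any $\alpha\in(0,1)$,*
$$\lim_{n\to\infty}\Pr\{n|\bar f_n-\pi(f)|^2\le z^2_{1-\alpha/2}\,\widehat\sigma^2_\bullet\}=1-\alpha,$$
*where $z_{1-\alpha/2}$ is the standard normal quantile.*

Geyer's lower bound guarantees only that the limiting coverage is at least $1-\alpha$.

# Appendices

## A. Technical Lemmas and Proofs of the Main Results

We take $\pi(f)=0$. From now on $\{X_t\}_{t\in\mathbb Z}$ is stationary and $Y_t=f(X_t)$. The past and future $\sigma$-fields are $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$. Intervals consist of integers, and
$$S(J)=\sum_{t\in J}Y_t,\qquad \mathrm{osc}(J)=\max_{J'\subset J}|S(J')|,$$
the maximum being over subintervals. Constants $C$ may change from line to line. In Lemmas A.3–A.6 they do not depend on $P$, $f$ or $n$. Symbols introduced in a proof are local to it.

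Let $\mathcal E(u,v)=\langle u,(1-P)v\rangle_\pi$ and $\|f\|_*^2=\|(1-P)^{-1/2}f\|_2^2=\sum_m\Gamma_m$. Both $\|f\|_2$ and $\sigma(f)$ are seminorms bounded by $\sqrt2\|f\|_*$.

Call $f$ *regular* if $f=(1-P)g$ with $g$ bounded and $\pi(g)=0$. Then $\|f\|_*^2=\mathcal E(g,g)$. Regular functions are dense for $\|\cdot\|_*$, by the spectral theorem and the density of bounded functions in $L^2(\pi)$.

We use the following known facts. Here $\mathcal M$ is a martingale with differences $d_t$, quadratic variation $[\mathcal M]$ and predictable variation $\langle\mathcal M\rangle$.

- For $p\ge2$, $\mathrm E\max|\mathcal M|^p\le C_p\mathrm E(\langle\mathcal M\rangle^{p/2}+\sum|d_t|^p)$ and $\|\mathcal M\|_p^2\le C_p\sum\|d_t\|_p^2$ (Burkholder, 1973).
- The supremum over partitions of the sum of fourth powers of the increments of $\mathcal M$ has mean at most $C\,\mathrm E\mathcal M^4$ (Lépingle, 1976).
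- $\Pr(|\mathcal M|\ge x,\ [\mathcal M]+\langle\mathcal M\rangle\le y)\le2e^{-x^2/(2y)}$ (Bercu and Touati, 2008).
- If $|d_t|\le b$, then $\Pr(|\mathcal M|\ge x,\ \langle\mathcal M\rangle\le y)\le2e^{-x^2/(2y+2bx)}$ (Freedman, 1975).
- If $\zeta(J)\ge0$ is stationary and superadditive with $\mathrm E\zeta(J)\le|J|$, then $\Pr\{\sup_n\zeta([1,n])/n>\lambda\}\le C/\lambda$ (Akcoglu and Krengel, 1981).

For a function $F(x,y)$, put $\overline F(x)=\int F(x,y)P(x,dy)$ and $\mathrm EF=\pi(\overline F)$. Write $\nabla g(x,y)=g(y)-g(x)$. If $F$ is antisymmetric, then
$$d_t^+=F(X_t,X_{t+1})-\overline F(X_t),\qquad d_t^-=F(X_{t+1},X_t)-\overline F(X_{t+1})$$
are martingale differences in forward and backward time respectively. They satisfy
$$\begin{aligned}2\sum_{t=s}^e\overline F(X_t)&=\overline F(X_s)+\overline F(X_e)-\sum_{t=s}^{e-1}(d_t^++d_t^-),\\ 2\sum_{t=s}^{e-1}F(X_t,X_{t+1})&=\overline F(X_s)-\overline F(X_e)+\sum_{t=s}^{e-1}(d_t^+-d_t^-).\end{aligned}\tag{A.1}$$

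Let $\mathcal N$ be the largest number of disjoint subintervals of $J$ on which one of the left sides exceeds $b$ in absolute value. Stop each martingale whenever it has moved by $b/8$, and use orthogonality of the increments. This gives
$$\mathrm E\mathcal N\le C|J|\,b^{-2}\,\mathrm EF^2.\tag{A.2}$$

A regular $f$ is *normalized* if $\mathrm E(\nabla g)^2=1$. In that case put $w=1+\overline{(\nabla g)^2}$ and $W(J)=\sum_{t\in J}w(X_t)$. Then $\pi(w)=2$ and $f^2\le w$.

Finally, $\mathcal D_{N,j}$ is the partition of $[1,2^N]$ into intervals of length $2^j$, and $j_N=\lceil3N/4\rceil$.

### A.1 Lemmas

**Lemma A.1.** *Assume (A1)–(A3). Let $d_t$ be $Y_t+Y_{t+1}$, or a stationary ergodic square integrable martingale difference sequence in either direction of time. Almost surely, for large $n$,*
$$\max_{J\subset[1,n]}\ \sup_\theta\Big|\sum_{t\in J}d_te^{i\theta t}\Big|\le C(n\log n)^{1/2}.$$
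*The observed chain can be coupled with the stationary one so that $\sum_{k\le n^{2/3}}|\widehat\gamma_k-\widetilde\gamma_k|\to0$ almost surely.*

**Lemma A.2.** *If $f$ is regular, then almost surely*
$$\lim_K\limsup_n\max_{K\le M\le n^{2/3}}|\widetilde s(M)-\sigma^2|=0.$$
*The same holds with $\widetilde B$ in place of $\widetilde s$.*

**Lemma A.3.** *Let $f$ be normalized. For each $a>0$ with $a^2\in2^{\mathbb Z}$, there is a stationary functional $z_a(I)\ge0$ of $(X_t)_{t\in I}$ with the following properties.*

*(i) Put $r_a(I)=\min\{1,(W(I)/a^2)^3+z_a(I)\}$. For either endpoint $s$ of $I$,*
$$\Pr\{\mathrm{osc}(I)>10a\mid X_s\}\le C_0\,\mathrm E\{r_a(I)\mid X_s\}.$$

*(ii) Let $\zeta_a(J)$ be the maximum of $\sum z_a(I)$ over families of disjoint subintervals of $J$. Then $\sum_aa^2\,\mathrm E\zeta_a(J)\le C|J|$.*

**Lemma A.4.** *Let $f$ be normalized, and let $\mathrm{var}(I)$ be the maximum of $\sum|S(J)|^4$ over families of disjoint subintervals of $I$. Put*
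$$\Theta=\sum_{N\ge1}4^{-N}\sum_{I\in\mathcal D_{N,j_N}}W(I)^2,\qquad\Theta'=\sum_{N\ge1}4^{-N}\sum_{I\in\mathcal D_{N,j_N}}\mathrm{var}(I).$$
*Then $\Pr(\Theta+\Theta'>\lambda)\le C\lambda^{-1/4}$.*

**Lemma A.5.** *Let $V_{N,j}=\sum_{I\in\mathcal D_{N,j}}\mathrm{osc}(I)^2$. Under (A1)–(A3),*
$$\Pr\Big\{\sup_N\max_{j\le j_N}2^{-N}V_{N,j}+\sup_n\max_{\ell\le2n^{2/3}}\widetilde B(\ell)>\lambda\|f\|_*^2\Big\}\le C\lambda^{-1/8}.$$

**Lemma A.6.** *Under (A1)–(A3), for every $n$,*
$$\Pr\Big\{\max_{M\le n^{2/3}}|\widetilde s(M)|>\lambda\|f\|_*^2\Big\}\le C\lambda^{-1/16}.$$

### A.2 Proofs of Propositions 1 and 2

By Lemma A.1, it suffices to treat the infeasible estimators. Let $f'$ be regular, and let $\delta=\|f-f'\|_*$.

By (1),
$$|\widetilde B_f(\ell)^{1/2}-\widetilde B_{f'}(\ell)^{1/2}|\le\widetilde B_{f-f'}(\ell)^{1/2}.$$
By Lemma A.5, the supremum of the right side over $n$ and $\ell\le n^{2/3}$ tends to zero in probability as $\delta\to0$. Also $|\sigma(f)-\sigma(f')|\le\sqrt2\delta$. Lemma A.2, applied to $f'$, now shows that the double limit in Proposition 1 vanishes almost surely.

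Next, $\widetilde s_f(M)$ is a quadratic form in $f$. With $f_\pm=\delta^{-1/2}(f-f')\pm\delta^{1/2}(f+f')$, one has
$$\widetilde s_f-\widetilde s_{f'}=(\widetilde s_{f_+}-\widetilde s_{f_-})/4,\qquad\|f_\pm\|_*^2=O(\delta).$$
Apply Lemma A.6 to $f_\pm$ and Lemma A.2 to $f'$, and let $\delta\to0$. This proves Proposition 2. ∎

We record a consequence of Proposition 1. Put $G(m)=\widehat s(2m+1)=-\widehat\gamma_0+2\sum_{i\le m}\widehat\Gamma_i$. By (1),
$$\frac1\ell\sum_{m<\ell}G(m)=\widehat B(2\ell)+\frac1\ell\sum_{m<\ell}\widehat\gamma_{2m+1}.$$
Let $\widehat\nu$ be the Herglotz measure of $\widehat\gamma$. For $\ell\ge K$, the last term is at most $\int\min\{1,(K|\sin\theta|)^{-1}\}\,d\widehat\nu(\theta)$ in absolute value.

By the ergodic theorem, $\widehat\nu$ converges weakly, almost surely, to the Herglotz measure of $\gamma$. That measure has no atoms, because $\gamma_k\to0$. Applying the identity at $\ell$ and $2\ell$, we obtain almost surely
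$$\lim_K\limsup_n\max_{K\le\ell\le n^{2/3}/4}\Big|\frac1\ell\sum_{m=\ell}^{2\ell-1}G(m)-\sigma^2\Big|=0.\tag{A.3}$$

### A.3 Proof of Proposition 3

We show that $\sum|\widehat\Gamma_m|$ is too large for all its terms to be positive.

Since $(1-P^2)f\ne0$, there is a bounded $\varphi$ with $\mu=\langle f,(1-P^2)\varphi\rangle\ne0$. Define the backward and forward martingale differences
$$\xi_t=\varphi(X_t)-P\varphi(X_{t+1}),\qquad\eta_t=\varphi(X_t)-P\varphi(X_{t-1}).$$
Then $\mathrm EY_t\xi_t=\mathrm EY_t\eta_t=\mu$. From here on, set $Y$, $\xi$ and $\eta$ to zero outside $[1,n]$.

Let $M=\lceil n^{1/2}\log^3n\rceil$, $\mathcal K=\{2m:M<m\le2M\}$ and $e_k=\sum_t\xi_t\eta_{t+k+1}$. Each $e_k$ is a martingale with bounded differences. Hence $\max_{k\in\mathcal K}|e_k|=O\{(n\log n)^{1/2}\}$ almost surely.

For every $t$,
$$n(\widetilde\gamma_k+\widetilde\gamma_{k+1})=\sum_{s\le t}(Y_{s-1}+Y_s)Y_{s+k}+Y_tY_{t+k+1}+\sum_{s>t}Y_s(Y_{s+k}+Y_{s+k+1}).$$
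Multiply by $\xi_t\eta_{t+k+1}$, and sum over $t$ and $k\in\mathcal K$. The three terms give
$$n\sum_{k\in\mathcal K}e_k(\widetilde\gamma_k+\widetilde\gamma_{k+1})=\mathrm I+\mathrm{II}+\mathrm{III}.$$

Here $\mathrm I=\sum_v\eta_v\kappa_v$, with the $\mathcal F_{\le v-1}$-measurable coefficients
$$\kappa_v=\sum_{u<v}A_{vu}Y_u,\qquad A_{vu}=\sum_{k\in\mathcal K}\xi_{v-k-1}(Y_{u-k-1}+Y_{u-k}).$$
The matrix $A$ is a product of two submatrices of convolution operators. Lemma A.1 therefore gives $\|A\|\le Cn\log n$.

Taking the triangular part of an $n\times n$ matrix increases its norm by a factor of at most $C\log n$ (Kwapień and Pełczyński, 1970). Thus $\|\kappa\|_2\le Cn^{3/2}\log^2n$ for large $n$. The Bercu–Touati inequality and the Borel–Cantelli lemma give
$$\mathrm I=O(n^{3/2}\log^{5/2}n)=o(nM).$$
The same argument in backward time gives $\mathrm{III}=o(nM)$.

The middle term is $\mathrm{II}=M\sum_tY_t\xi_t\bar p_t$, where $\bar p_t=M^{-1}\sum_{k\in\mathcal K}Y_{t+k+1}\eta_{t+k+1}$. Split $\mathcal K$ into runs of a fixed length $b$. By Jensen's inequality and the ergodic theorem, $\limsup n^{-1}\sum_{t=1}^n(\bar p_t-\mu)^2$ is at most the stationary variance of $b^{-1}\sum_{i=1}^bY_{2i}\eta_{2i}$. This variance tends to zero as $b\to\infty$, by aperiodicity. The Cauchy–Schwarz inequality then gives $\mathrm{II}=nM\{\mu^2+o(1)\}$.

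Dividing by $n\max|e_k|$ and using Lemma A.1, we find that $\sum_{M<m\le2M}|\widehat\Gamma_m|\to\infty$ almost surely. On the other hand, if $\widehat m\ge4M$, then $G$ increases on $[0,4M)$, and
$$2\sum_{M<m\le2M}|\widehat\Gamma_m|\le\widehat\gamma_0+\frac1{2M}\sum_{m=2M}^{4M-1}G(m).$$
The right side is bounded, by (A.3). Hence $\widehat m<4M$ for all large $n$. ∎

### A.4 Proof of Theorem 1

The lower bound is Geyer's, and we recall it for completeness. Fix $K$, and let $e=\max_{m\le K}|\widehat\Gamma_m-\Gamma_m|$, which tends to zero. The sequence $(\Gamma_m-\Gamma_K-e)_+$ is convex. It lies below $\Gamma^{\rm mon}$ and vanishes for $m\ge\widehat m$. Therefore
$$\liminf\widehat\sigma^2_{\rm con}\ge-\gamma_0+2\sum_{m<K}(\Gamma_m-\Gamma_K),$$
and the right side increases to $\sigma^2$ as $K\to\infty$.

For the upper bound, fix $K$ again. If $\widehat m\le4K$, then $\widehat\sigma^2_{\rm pos}\le\sigma^2+o(1)$, since every $\Gamma_m$ is nonnegative. If $\widehat m>4K$, then $\widehat\sigma^2_{\rm pos}=\widehat s(2\widehat m-1)$. Propositions 2 and 3 now prove (ii).

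For (i), suppose that $\widehat m>4K$ and put $\ell=\lfloor\widehat m/2\rfloor$. Write $\epsilon_{n,K}$ for nonnegative quantities with $\lim_K\limsup_n\epsilon_{n,K}=0$ almost surely. Since $G$ increases on $[0,2\ell)$, Proposition 3 and (A.3) give $G(\ell)\le\sigma^2+\epsilon_{n,K}$. As $\ell\ge2K$,
$$\ell\,\Gamma_\ell^{\rm mon}\le2\sum_{K<m\le\ell}\widehat\Gamma_m=G(\ell)-G(K)\le\epsilon_{n,K}.$$
At most $\ell$ terms of $\Gamma^{\rm mon}$ follow index $\ell$. Consequently,
$$\widehat\sigma^2_{\rm con}\le\widehat\sigma^2_{\rm mon}\le G(\ell)+2\ell\,\Gamma^{\rm mon}_\ell\le\sigma^2+\epsilon_{n,K}.\qquad∎$$

## B. Proofs of Technical Lemmas

**Proof of Lemma A.1.** For martingale differences, the ergodic theorem bounds both quadratic variations on $[1,n]$ by $Cn$. Apply the Bercu–Touati inequality to each interval and to each of $n^2$ equally spaced frequencies, and use the Borel–Cantelli lemma. The derivative in $\theta$ is $O(n^2)$, so this grid suffices.

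For regular $f$, the choice $F=\nabla g$ gives $Y_t+Y_{t+1}=d_t^++d_t^-$, with $\|d_t^\pm\|_2\le\sqrt2\|f\|_*$. This representation extends to all $f$ by density, which proves the first claim.

Since $\max_{1\le t\le n}|Y_t|=o(n^{1/2})$, it follows that $\mathrm{osc}([1,n])=O\{(n\log n)^{1/2}\}$. Centering at the sample mean therefore changes each $n\widetilde\gamma_k$ by $O(\log n)$, uniformly in $k$.

A Harris ergodic chain can be coupled with its stationary version so that the two agree from some finite time on (Lindvall, 1992). Changing finitely many observations changes the values $n\widetilde\gamma_k$, $k\le n^{2/3}$, by a total of $O(n^{2/3})$. The second claim follows. ∎

**Proof of Lemma A.2.** Put $d_v=g(X_v)-Pg(X_{v-1})$. Then
$$S([t,e])=\sum_{v=t+1}^{e+1}d_v+g(X_t)-g(X_{e+1}),$$
and so
$$n\sum_{k=0}^M\widetilde\gamma_k=\sum_vd_v\kappa_v+\sum_{t=1}^nY_tg(X_t)-\sum_{t=1}^nY_tg(X_{t+M+1})+O(M).$$

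Here $\kappa_v$ is a sum of at most $M+1$ consecutive $Y_t$ with $t<v$. By Burkholder's inequality, the first sum has $L^p$ norm $O\{(nM)^{1/2}\}$ for every $p$. It is thus almost surely $o(n)$, uniformly in $M\le n^{2/3}$.

The second sum is $n\langle f,g\rangle+o(n)$, and $2\langle f,g\rangle-\gamma_0=\sigma^2$.

In the third sum, use
$$g(X_v)=\sum_{r<K}\{P^rg(X_{v-r})-P^{r+1}g(X_{v-r-1})\}+P^Kg(X_{v-K}).$$
For $M\ge K$, each $r$ contributes a martingale with bounded differences, which is $o(n)$ uniformly in $M$. The last term contributes at most $Cn\{\pi|P^Kg|+o(1)\}$, and $\pi|P^Kg|\to0$.

This proves the claim for $\widetilde s$. The claim for $\widetilde B$ follows from (1). ∎

**Proof of Lemma A.3.** The operator $(1+w/a^2)^{-1}P$ is a strict contraction in the supremum norm. Hence there is a bounded $u$ with
$$(1-P)u+a^{-2}wu=f.\tag{B.1}$$
Put $\delta_a=a^{-2}\pi(wu^2)$. The operator $\mathcal L=w^{-1}(1-P)$ is self-adjoint and nonnegative on $L^2(w\pi)$, and $u=(\mathcal L+a^{-2})^{-1}\mathcal Lg$. Since $\sum_aa^{-2}x^2(x+a^{-2})^{-2}\le Cx$ for $x\ge0$, the spectral theorem gives
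$$\sum_a\delta_a\le C\,\mathcal E(g,g)\le C.\tag{B.2}$$

Multiplying (B.1) by $u^3$ and integrating yields $\mathcal E(u,u^3)\le\mathcal E(g,u^3)$. Now $\nabla(u^3)=\varrho\nabla u$, where $\varrho=u(x)^2+u(x)u(y)+u(y)^2$ is comparable to $u(x)^2+u(y)^2$. By the Cauchy–Schwarz inequality,
$$\mathrm E\varrho(\nabla u)^2\le\mathrm E\varrho(\nabla g)^2\le Ca^2\delta_a.$$
The antisymmetric functions $F_1=\nabla(u|u|)$ and $F_2=\{u(x)+u(y)\}\nabla(u-g)$ therefore satisfy
$$\mathrm EF_1^2+\mathrm EF_2^2+\mathrm E(\nabla u)^4\le Ca^2\delta_a.\tag{B.3}$$

Let $q=\overline{(\nabla u)^2}$ and $h=a^{-4}\overline{(\nabla u)^4}$. By (B.1),
$$\overline F_2=2a^{-2}wu^2+q-\overline{\nabla u\nabla g}\ge(q-w)/2.\tag{B.4}$$
Define
$$z_a(I)=\mathbf 1\Big\{\max_{s,t\in I}|u(X_s)-u(X_t)|>a\Big\}+\min\Big\{1,\Big|a^{-2}\sum_{t\in I}\overline F_2(X_t)\Big|^3\Big\}+\sum_{t\in I}(a^{-4}wu^2+h)(X_t).$$

To prove (ii), note that a change of more than $a$ in $u$ forces a change of more than $a^2/2$ in $u|u|$. Also $\min(1,x^3)\le\sum_{i\ge0}8^{1-i}\mathbf 1\{x>2^{-i}\}$. Hence (A.2) and (B.3) give $\mathrm E\zeta_a(J)\le C|J|\delta_a/a^2$. Now (ii) follows from (B.2).

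For (i), all quantities are invariant under reversal of $I=[s,e]$, so we may condition on $X_s$. Let $\mathcal M_t=\sum_{v=s}^{t-1}d_v^+$, formed with $F=\nabla u$. By (B.1),
$$S([s,t])=\mathcal M_t+u(X_s)-u(X_t)+a^{-2}\sum_{v=s}^{t-1}(wu)(X_v)+Y_t.$$
If $r_a(I)<1$, the terms after $\mathcal M_t$ total at most $3a$ in absolute value. So $\mathrm{osc}(I)>10a$ implies that $r_a(I)=1$ or $\max|\mathcal M_t|>2a$.

Put
$$R_t=\Big\{a^{-2}\sum_{v=s}^tq(X_v)\Big\}^3+\sum_{v=s}^th(X_v),\qquad R=\min(1,R_e).$$
By (B.4), $R\le Cr_a(I)$. Keep only the steps $v$ with $R_v<1$. This is a predictable rule, and it keeps every step unless $R=1$.

The probability that a kept step has $|\nabla u|>a$ is at most $\mathrm E(R\mid X_s)$. The compensator of these large steps is at most $a\sum h(X_v)\le a$. By Burkholder's inequality with $p=6$, the martingale of the remaining steps exceeds $a$ in absolute value with probability at most $C\,\mathrm E(R\mid X_s)$. This proves (i). ∎

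**Proof of Lemma A.4.** By monotone convergence, we may restrict $N$ to a finite range.

The event $\mathcal G=\{W([-r,r])\le\lambda r\text{ for all }r\ge1\}$ has probability at least $1-C/\lambda$. On $\mathcal G$, one has $W((t-r,t])\le\lambda r$ whenever $1\le t\le2^N\le r$.

Let $N_0$ be the least $N$ such that $W((-r,0])\le\lambda r$ for all $r\ge2^N$. Use $W(I)^2\le2\sum_{t\in I}w(X_t)W((t-|I|,t])$ and stationarity to obtain
$$\begin{aligned}\mathrm E\Theta\mathbf 1_{\mathcal G}&\le2\,\mathrm E\Big\{w(X_0)\sum_{N\ge N_0}2^{-N}W((-2^{j_N},0])\Big\}\\&\le2\lambda\,\mathrm E\Big\{w(X_0)\sum_{N\ge N_0}2^{-N}(2^{j_N}+2^{N_0})\Big\}\le C\lambda.\end{aligned}$$
Thus $\Pr(\Theta>\lambda^2)\le C/\lambda$.

For each $N$, apply (A.1) to $F_N=\nabla g\,\mathbf 1\{|\nabla g|\le2^{N/2}\}$. Since $|f+\overline F_N|\le2^{-N/2}w$ and $(\overline F_N)^2\le w$,
$$\Theta'\le C(\Theta^2+\Theta+\Theta^++\Theta^-),$$
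where $\Theta^\pm$ are the analogues of $\Theta'$ for the two martingales.

Put $A=\Theta+\sum_N4^{-N}\sum_{t=1}^{2^N}\overline{F_N^4}(X_t)$. The second term has mean at most $2$. Let $A_t$ be the same expression with only the times up to $t$ included, and keep $d_t^+$ only when $A_t\le y$.

By the inequalities of Lépingle and Burkholder, the resulting version of $\Theta^+$ has mean at most $Cy$. Hence
$$\Pr(\Theta^+>y^2)\le C/y+\Pr(A>y)\le Cy^{-1/2}.$$
The same argument in backward time bounds $\Theta^-$. ∎

**Proof of Lemma A.5.** If $n\le2^N$ and $2^{j-1}<\ell\le2^j\le2^N$, each window in (1) meets at most two intervals of $\mathcal D_{N,j}$. Hence $\widetilde B(\ell)\le6V_{N,j}/n$. Bounded $n$ is covered by $\widetilde B(\ell)\le\ell\widetilde\gamma_0$, so only $V_{N,j}$ needs attention.

By monotone convergence and density, we may restrict $N$ to a finite range and take $f$ normalized. Let $\lambda\ge1$ be a power of two. By Lemmas A.3(ii) and A.4 and the superadditive maximal inequality, with probability at least $1-C\lambda^{-1/4}$,
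$$\Theta+\Theta'\le\lambda,\qquad W([1,2^N])+\sum_aa^2\zeta_a([1,2^N])\le\lambda2^N\quad\text{for all }N.\tag{B.5}$$

*Anchors.* For each $N$ and $i\ge0$, put $a^2=\lambda2^{N-i}$ and $b=2^{-i}a^2$. Call an interval *large* if its oscillation exceeds $10a$. Call $I\in\mathcal D_{N,j}$, $j\le j_N$, an *anchor* for $(N,i)$ in either of two cases:

- $I$ is large, and no dyadic proper subinterval of $I$ is large;
- both halves of $I$ have $W\ge b$.

Anchors of the first kind are disjoint. An interval $J\in\mathcal D_{N,j_N}$ contains at most $\lfloor W(J)/b\rfloor\le\{W(J)/b\}^2$ anchors of the second kind. On (B.5), the number of anchors for a fixed $i$, summed over all $N$, is therefore at most
$$\lambda^{-2}(4^i\Theta'+16^i\Theta)\le16^i.$$
On (B.5), no interval of level $j\le j_N$ is large when $i=0$.

*Deviations at an anchor.* Let $\theta=(1+4C_0)^{-1}$ and $\Delta(I)=\mathbf 1\{I\text{ is large}\}-2C_0r_a(I)$. Lemma A.3(i) and the bound $e^x\le1+x+x^2$ for $|x|\le1$ give
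$$\mathrm E\{e^{\theta\Delta(I)}\mid X_s\}\le1$$
for either endpoint $s$ of $I$.

Put $y_i=\lambda2^{i/2}$. Consider the sum of $\Delta$ over the intervals of $\mathcal D_{N,j}$ to the right of a given one. Conditionally on the path up to the right end of that interval, the sum exceeds $y_i$ with probability at most $e^{-\theta y_i}$.

For fixed $i$, order the anchors by their right endpoints. Whether an interval is among the first $16^i$ anchors is known at its right endpoint. So the probability that one of these has such an excess is at most $16^ie^{-\theta y_i}$. The sums to the left are treated in backward time.

Sum over $i$. Outside a further event of probability $C/\lambda$, the number $\mathcal N_a(j)$ of large intervals in $\mathcal D_{N,j}$ satisfies
$$\mathcal N_a(j)\le1+2y_i+2C_0\{T_a(j)+\zeta_a([1,2^N])\}\tag{B.6}$$
at every level $j$ that contains an anchor. Here $T_a(j)=\sum_{I\in\mathcal D_{N,j}}\min\{1,(W(I)/a^2)^3\}$.

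*The other levels.* Suppose that $\mathcal N_a(j)>0$, and let $j'\le j$ be the highest level containing an anchor. Each large interval of level $j$ contains a large interval of level $j'$. Each interval of level $j$ contains at most one interval of level $j'$ with $W\ge b$. Therefore
$$\mathcal N_a(j)\le\mathcal N_a(j'),\qquad T_a(j')\le T_a(j)+4^{-i}a^{-2}W([1,2^N]).$$

Finally, $\sum_aa^2\min\{1,(x/a^2)^3\}\le Cx$. Together with (B.5) and (B.6), this gives
$$V_{N,j}\le200\sum_{i\ge1}a^2\mathcal N_a(j)\le C\lambda^22^N$$
for all $N$ and all $j\le j_N$. ∎

**Proof of Lemma A.6.** By density, take $f$ normalized. Fix $\lambda\ge8$ and put $n_0=\lambda n$. We show that $\max|\widetilde s(M)|\le C\lambda^2$ outside an event of probability $C\lambda^{-1/8}$.

*Step 1: reduction to boxes.* Let $\chi(m)=(\mathbf 1\{m\ge0\}+\mathbf 1\{m\ge1\})/2$. For finitely supported sequences $L$ and $R$, put
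$$U(L,R;M)=\sum_{s,t}L_sR_t\,\chi(M-t+s)=\sum_tR_t\frac{H_t+H_{t+1}}2,\qquad H_t=\sum_{s\ge t-M}L_s.$$
With $\|R\|_\sharp=\sum_t|R_t+R_{t+1}|$, one has
$$|U|\le\max_t|H_t|\,\|R\|_\sharp,\qquad\max_t|H_t|\le\|L\|_\sharp.\tag{B.7}$$
The analogous bounds hold with the roles of $L$ and $R$ exchanged.

For a power of two $\ell\le n^{2/3}/4$, a *box* of size $\ell$ is a pair $\beta=(I,I')$ with
$$I=(i\ell,(i+1)\ell],\qquad I'=((i+d)\ell,(i+d+1)\ell]\cap[1,n]\ne\emptyset,$$
where $i\ge0$ and $3\le d\le8$. Its *center* is $o=(i+2)\ell$.

Note that
$$n\widetilde s(M)=2\sum_{1\le s<t\le n}Y_sY_t\,\chi(M-t+s)+n(\widetilde\gamma_0+\widetilde\gamma_M).$$
As $M$ ranges over $[4\ell,8\ell)$, only pairs $(s,t)$ lying in boxes change their weight. The average of $\widetilde s$ over this range is $2\widetilde B(8\ell)-\widetilde B(4\ell)$, which Lemma A.5 controls. Also $|\widetilde\gamma_M|\le\widetilde\gamma_0$. It therefore suffices to bound
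$$\max_{\ell,M}\Big|\sum_{\beta\text{ of size }\ell}U(Y\mathbf 1_I,Y\mathbf 1_{I'};M)\Big|$$
by $C\lambda n_0$. We may fix $d$ and $i\bmod9$, so that boxes of equal size span disjoint intervals. An unrestricted sum $\sum_\beta$ runs over all sizes.

*Step 2: marks.* Attach independent uniform variables $\omega_t$ on $[0,1]$. Then $Z_t=(X_t,\omega_t)$ is a reversible chain, for which we keep the symbols $P$, $\pi$, $\mathcal E$ and $\mathcal F$.

Call $t$ a *$k$-mark* if $Z_t\in A_k=\{\omega\le2^kw(x)/n_0\}$. Let $\rho_k(t)$ be the first $k$-mark at or after $t$. Then $\pi(A_k)\le2^{k+1}/n_0$, and every time is a $k$-mark once $2^k\ge n_0$. Starting from any stopping time, and in either direction of time, two facts hold.

- For $k\ge j$, the number of $k$-marks up to the next $j$-mark is dominated by a geometric variable with mean $2^{k-j}$.
- The weight $W$ collected before the next $j$-mark exceeds $x$ with probability at most $\exp(-2^jx/n_0)$.

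A point of $I\cup I'$ is *alive* if there is no $0$-mark between it and $o$, endpoints included. Let $N^k_\beta$ count the alive $k$-marks in $I$. Each pair $(s,t)$ lies in boundedly many boxes. So for any stationary $\mathcal F_{\ge t}$-measurable $\xi_t\ge0$, the first fact gives
$$\sum_\beta\mathrm E\Big(N_\beta^k\sum_{t\in I'\text{ alive}}\xi_t\Big)\le C2^kn\,\mathrm E\xi_0.\tag{B.8}$$
The mirror statement also holds.

Let $T=\mathbf 1_{A_j^c}P\mathbf 1_{A_j^c}$, and let $u$ vanish on $A_j$. Put $v=\sum_{t\ge0}P|T^t(1-T^2)u|$. Then
$$\sum_{t\ge0}\|T^t(1-T^2)u\|_2^2\le2\mathcal E(u,u),\qquad\pi(\mathbf 1_{A_j}v)\le3\{\pi(A_j)\mathcal E(u,u)\}^{1/2}.\tag{B.9}$$

The first bound follows from the spectral theorem and $\langle u,(1-T)u\rangle=\mathcal E(u,u)$. For the second, put $b=\mathbf 1_{A_j^c}P\mathbf 1_{A_j}$. The number $\langle b,T^tb\rangle$ is the probability of starting in $A_j$ and first returning at time $t+2$. Hence $\sum_t\|T^tb\|_2^2\le\pi(A_j)$. Now use
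$$\langle b,|T^t(1-T^2)u|\rangle\le\|T^{\lceil t/2\rceil}b\|_2\,\|T^{\lfloor t/2\rfloor}(1-T^2)u\|_2,$$
and apply the Cauchy–Schwarz inequality in $t$.

*Step 3: centering.* Let $L$ and $R$ be the restrictions of $Y$ to the alive points of $I$ and $I'$. With probability at least $1-2/\lambda$, there is no $0$-mark in $[1,n]$, and all points are alive.

For a functional $\phi$ of the path on the span of a box, put
$$\mathcal C\phi=\phi-\mathrm E(\phi\mid\mathcal F_{\le o})-\mathrm E(\phi\mid\mathcal F_{\ge o})+\mathrm E(\phi\mid Z_o).$$
Along boxes of equal size, these are martingale differences in both directions.

Let $\bar L$ and $\bar R$ be the conditional means of $L$ and $R$ given $Z_o$. The two sides of $o$ are conditionally independent, so (B.7) gives
$$|U(L,R;M)-\mathcal CU(L,R;M)|\le C\{\mathrm{osc}(I)^2+\mathrm{osc}(I')^2+\|\bar L\|_\sharp^2+\|\bar R\|_\sharp^2\}.$$

Take $j=0$ and $u=\mathrm E\{S([0,\rho_0(0)))\mid Z_0\}$. Then $\bar R_t=T^{t-o}(1-T)u(Z_o)$ on $I'$. Moreover $\mathcal E(u,u)=\mathcal E(u,g)$, so that $\mathcal E(u,u)\le\mathcal E(g,g)$. By the Cauchy–Schwarz inequality,
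$$\mathrm E\|\bar R\|_\sharp^2\le C+C\ell\sum_{t=\ell}^{9\ell}\|T^t(1-T^2)u\|_2^2.$$

There are at most $n/\ell$ boxes of size $\ell$. Hence (B.9) gives $\sum_\beta\mathrm E\|\bar R\|_\sharp^2\le Cn$, and the same holds for $\bar L$. Lemma A.5 controls the oscillations. It remains to bound the sums of $\mathcal CU$.

*Step 4: decomposition by resolution.* For $k\ge1$, put
$$y_t^k=S\big([\rho_k(t),\rho_{k-1}(t))\cap(-\infty,\max I']\big).$$
Let $R_t^k=y_t^k-y_{t+1}^k$ at the alive points of $I'$, and $R_t^k=0$ elsewhere. Then $R=\sum_kR^k$ is a finite sum, and $R^k$ is supported on $k$-marks. Define $x_s^k$ and $L^k$ in the same way in backward time.

Let $a_k^2=n_02^{-k}$. Let $\mu_t$ be the oscillation on $[t,\rho_{k-1}(t+1))$, with $t$ omitted if it is a $(k-1)$-mark. It bounds $|y_t^k|$ and $|y_{t+1}^k|$. We claim that
$$\mathrm E\{\mathbf 1_{A_k}(Z_0)\mu_0^p\}\le C_p2^kn_0^{-1}a_k^p.\tag{B.10}$$

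To see this, condition on $Z_0\in A_{k-1}$, and let $J=(0,\rho_{k-1}(1))$. The law of the path on $J$ is invariant under reversal. Apply (A.1) with $F=\nabla g\,\mathbf 1\{|\nabla g|\le a_k\}$. This bounds $\mathrm{osc}(J)$ by $a_k+W(J)/a_k$ plus the oscillations of the sums of $d^+$ and of $d^-$, which have the same law.

Burkholder's inequality and Step 2 now give $\|\mathrm{osc}(J)\|_p\le C_pa_k$. The number of $k$-marks in $J$ has a bounded second moment. Stationarity and the Cauchy–Schwarz inequality yield (B.10).

Consider the pair $(L^k,R^{k'})$. By symmetry, assume that $k\le k'$. Set
$$K=2^k,\quad D=2^{k'},\quad\Lambda=(KD)^{1/2},\quad c=1/80,\quad\varepsilon=c/16,\quad\tau=\Lambda D^{-c}.$$
Divide $x^k$ by $a_kD^\varepsilon$ and $y^{k'}$ by $a_{k'}D^\varepsilon$, and clip both to $[-1,1]$. Let $\phi_\beta(M)$ be the form $U$ of their increments at alive points, and let $\phi_\beta^*=\max_M|\phi_\beta(M)|$.

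Clipping affects a pair of marks only if $\mu_s/a_k$ or $\mu_t/a_{k'}$ exceeds $D^\varepsilon$. If $m$ is the larger of these two ratios, the error for that pair is at most $8a_ka_{k'}m^pD^{-\varepsilon(p-2)}$. Since $a_ka_{k'}=n_0/\Lambda$, (B.8) and (B.10) with $p$ large give
$$\sum_\beta\mathrm E\max_M\Big|U(L^k,R^{k'};M)-\frac{n_0D^{2\varepsilon}}\Lambda\phi_\beta(M)\Big|\le\frac{Cn_0}D.\tag{B.11}$$

Write $N=N_\beta^k$, and let $N'$ count the alive $k'$-marks in $I'$. Telescoping and (B.8) give
$$\phi_\beta^*\le4\min(N,N'),\qquad\sum_M|\phi_\beta(M)-\phi_\beta(M-1)|\le4NN',\qquad\sum_\beta\mathrm ENN'\le C\Lambda^2.\tag{B.12}$$

*Step 5: a single box.* We claim that
$$\sum_\beta\mathrm E(\phi_\beta^*;\ \phi_\beta^*>\tau)\le C\tau.\tag{B.13}$$

Repeat the proof of (B.8) with the geometric tail in place of the mean. It shows that boxes with $N>KD^c/4$ contribute at most $CD^2\exp(-D^c/C)$. The other boxes have $\phi_\beta^*\le KD^c$, which is at most $\tau$ if $K\le D^{1-4c}$.

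So assume that $K>D^{1-4c}$. Then $\tau\ge D^{1-3c}$, and it is enough to show that
$$\sum_\beta\Pr(\phi_\beta^*>\tau)\le CD^{-4c}.\tag{B.14}$$

A nonzero maximum is attained at $M=t_0-s_0$ or $M=t_0-s_0+1$, for some alive marks $s_0\in I$ and $t_0\in I'$. Fix $s_0$, $t_0$ and $M$. The event that $s_0$ and $t_0$ are alive marks depends only on the path on $[s_0,t_0]$.

Pairs with $s\ge s_0$ and $t\le t_0$ contribute at most $6$, by telescoping. Pairs with $s<s_0$ and $t>t_0$ have weight zero. What remains is the sum $\Phi^+$ over $t>t_0$ and the sum $\Phi^-$ over $s<s_0$. In $\Phi^+$, the coefficients $H_t$ are bounded by $2$ and are $\mathcal F_{\le o}$-measurable.

Let $r=2^{\lceil k'/4\rceil}\le K$ and $j=k'-\lceil k'/4\rceil$. Cut $\Phi^+$ into pieces at the alive $j$-marks after $t_0$. By Step 2, the number of pieces has a geometric tail of scale $D/r$. Conditionally on its past, each piece has a geometric tail of scale $r$.

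Let $\check y$ be the scaled and clipped sequence defined without the cutoff at $\max I'$. Using $\check y$ changes only the last piece. The function $u=\mathrm E(\check y_0\mid Z_0)$ vanishes on $A_j$, and
$$\mathcal E(u,u)=\mathrm E\{u(Z_0)(\check y_0-\check y_1)\}\le2\pi(A_{k'}).$$

A piece that starts at a $j$-mark $z$ is determined at the next $j$-mark $z'$, and $\check y_z=\check y_{z'}=0$. For $t\ge1$,
$$\mathrm E(\check y_{z+t}\mathbf 1\{z+t<z'\}\mid\mathcal F_{\le z})=PT^{t-1}u(Z_z).$$
By (B.7), the conditional mean of the piece is at most $C\{1+v(Z_z)\}$ in absolute value, with $v$ as in (B.9).

Let $\Xi^+$ be the sum of $1+v(Z_z)$ over all alive $j$-marks $z\in I'$. It does not depend on $s_0$, $t_0$ or $M$. By Burkholder's inequality, $|\Phi^+|$ is at most $C\Xi^+$ plus a remainder whose conditional $L^p$ norm given $\mathcal F_{\le t_0}$ is at most
$$C_p(Dr)^{1/2}\le C_pD^{5/8}.$$
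The same holds for $\Phi^-$ in backward time, with a sum $\Xi^-$.

By (B.8) and (B.9),
$$\sum_\beta\mathrm E(N\Xi^++N'\Xi^-)\le CD^2r^{-1/2}.$$
If $\phi_\beta^*>\tau$, then both $N$ and $N'$ exceed $\tau/4$. A union bound over $(s_0,t_0,M)$ and Markov's inequality now give
$$\sum_\beta\Pr(\phi_\beta^*>\tau)\le C_pD^2(D^{5/8}/\tau)^p+C\tau^{-2}D^{2-1/8}.$$
Since $6c-1/8=-4c$, a large $p$ proves (B.14), and hence (B.13).

*Step 6: the sum over boxes.* Put $\phi_\beta^\circ=\phi_\beta\mathbf 1\{\phi_\beta^*\le\tau\}$ and $\psi_\beta=\max_M|\phi_\beta^\circ(M)|^2$. The expected number of $k$-marks in $[1,n]$ is at most $2K$. Thus (B.12) gives
$$\mathrm E\max_\ell\sum_{\beta\text{ of size }\ell}\psi_\beta\le C\tau\Lambda,\qquad\sum_\beta\mathrm E\psi_\beta^2\le C\tau^2\Lambda^2.$$

Along boxes of equal size, each of
$$\psi_\beta-\mathrm E(\psi_\beta\mid\mathcal F_{\le o}),\qquad\psi_\beta-\mathrm E(\psi_\beta\mid\mathcal F_{\ge o}),\qquad\mathrm E(\psi_\beta\mid\mathcal F_{\ge o})-\mathrm E(\psi_\beta\mid Z_o)$$
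is a martingale difference sequence in one direction. Summing their variances over all sizes shows that
$$Q=\max_\ell\sum_{\beta\text{ of size }\ell}\{\mathrm E(\psi_\beta\mid\mathcal F_{\le o})+\mathrm E(\psi_\beta\mid\mathcal F_{\ge o})+\mathrm E(\psi_\beta\mid Z_o)\}$$
has mean at most $C\tau\Lambda$. Put $x=\lambda\Lambda D^{-c/4}$ and $y=\lambda\Lambda^2D^{-3c/4}$. Then $\Pr(Q>y)\le C\lambda^{-1}D^{-c/4}$.

Let $F_\ell(M)=\sum_{\beta\text{ of size }\ell}\mathcal C\phi_\beta^\circ(M)$. Fix $M$, and condition on the path on the span of one box. The terms on either side of it form martingales with differences at most $4\tau$ and predictable variation at most $2Q$. By Freedman's inequality, the conditional probability of $\{|F_\ell(M)|>x,\ Q\le y\}$ is at most $4\exp(-\lambda D^{c/4}/C)$.

Since $F_\ell(0)=0$, the event $\max_M|F_\ell(M)|>2x$ implies that
$$\sum_M|F_\ell(M)-F_\ell(M-1)|\,\mathbf 1\{|F_\ell(M)|>x\}\ge x.$$
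Bound each increment by the sum of the absolute increments of the individual boxes, and condition on the box concerned. By (B.12),
$$\Pr\Big\{\max_{\ell,M}|F_\ell(M)|>2x,\ Q\le y\Big\}\le CD^2\exp(-\lambda D^{c/4}/C).$$

These failure probabilities, and those for $Q$, sum over $(k,k')$ to at most $C/\lambda$. After rescaling by $n_0D^{2\varepsilon}/\Lambda$, the bound $2x$ becomes $2\lambda n_0D^{-c/8}$. These bounds sum to at most $C\lambda n_0$.

The error (B.11) and the rescaled error (B.13) have total expectation at most $Cn_0$, and $\mathcal C$ multiplies this by at most four. By Markov's inequality, they contribute at most $C\lambda n_0$ outside an event of probability $1/\lambda$. Together with Steps 1 and 3, this proves the lemma. ∎
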